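\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{clm}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\bH}{\mathbf H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title[Sharp vertex Ramsey thresholds]{Sharp thresholds for vertex Ramsey properties of randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is $(H_1,\dots,H_r)$-Ramsey if every $r$-colouring of its vertices yields, for some $j$, a copy of $H_j$ in colour $j$. Theorems of Das, Morris and Treglown and of Calbet, Falgas-Ravry and Hyde give the order of magnitude of the number of random edges needed to make any graph of density $d$ Ramsey. Here we study the width of the transition. For all graphs and all densities, we determine when it takes place within a constant factor. At each density $1-1/k$ where the order of the threshold drops, we show that the Tur\'an graph is asymptotically the worst starting graph, and that, barring two explicit obstructions, the transition takes place within a factor $1+o(1)$. The main ingredient is a complete classification of the vertex Ramsey properties of $G(n,p)$ that have a sharp threshold, with no balancedness assumption.
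\end{abstract}

\maketitle

\section{Introduction}

Fix $r\ge2$. A \emph{system} is an $r$-tuple $\cF=(\cF_1,\dots,\cF_r)$ of finite nonempty families of graphs, each graph having at least one vertex. An $r$-colouring of the vertices of a graph $G$ is \emph{good} for $\cF$ if, for every $j$, the vertices of colour $j$ span no copy of a member of $\cF_j$. We call $G$ \emph{$\cF$-Ramsey} if it has no good colouring. A tuple of graphs $\bH=(H_1,\dots,H_r)$ is regarded as a system whose families have one member each.

We ask how quickly the probability of being Ramsey climbs from $0$ to $1$ as random edges are added. There are three natural levels of precision.

\begin{dfn}
Let $P(n,p)$ be a probability that increases with $p$. A function $\hat p=\hat p(n)$ is a \emph{threshold} for $P$ if $P(n,p)\to0$ when $p=o(\hat p)$ and $P(n,p)\to1$ when $p=\omega(\hat p)$. It is \emph{semi-sharp} if $P(n,c\hat p)\to0$ and $P(n,C\hat p)\to1$ for some constants $c,C>0$. It is \emph{sharp} if this holds for all $0<c<1<C$.
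\end{dfn}

Note that semi-sharp thresholds are called sharp in~\cite{DMT}.

\subsection{Vertex Ramsey thresholds in random graphs}
For a graph $H$, let $m(H)$ be the maximum of $e_J/v_J$ over its subgraphs $J$, and let $m_1(H)$ be the maximum of $e_J/(v_J-1)$ over those with $v_J\ge2$. Both parameters are $0$ when $H$ is edgeless.

\begin{dfn}[Kreuter density]
For graphs $F_1,\dots,F_r$, ordered so that $m_1(F_1)\ge\dots\ge m_1(F_r)$, let
\[\beta(F_1,\dots,F_r):=\max\left\{\frac{m_1(F_2)+e_J}{v_J}:J\subseteq F_1,\ v_J\ge1\right\}.\]
For a system $\cF$, let $\beta(\cF)$ be the minimum of this quantity over all choices of one graph from each family.
\end{dfn}

If $\beta(\cF)=0$ then every large graph is $\cF$-Ramsey. The next theorem is due to \L uczak, Ruci\'nski and Voigt~\cite{LRV} and Kreuter~\cite{Kr} for tuples of graphs. The $0$-statement for families is \cite[Proposition~2.1]{DMT}; see also \cite[Proposition~2.1]{CFH} for $r>2$.

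\begin{thm}[\cite{LRV,Kr,DMT,CFH}]\label{thm:order}
If $\beta(\cF)>0$, then $n^{-1/\beta(\cF)}$ is a threshold for $G(n,p)$ to be $\cF$-Ramsey.
\end{thm}

Achlioptas and Friedgut~\cite{AF} proved that there is a sharp threshold for $(K_2,\dots,K_2)$ when $r\ge3$. Friedgut and Krivelevich~\cite{FK} did so for $(H,\dots,H)$ under a strong balancedness condition on $H$. Sharp thresholds in the asymmetric setting are the subject of a recent preprint of Hancock, Hyde and Kupperschmitt~\cite{HHK}.\footnote{We have not seen the full text of~\cite{HHK}, and claim no priority for any case that it covers.} Our application involves arbitrary families, which we classify as follows.

\begin{dfn}
Colour $j$ is \emph{active} in $\cF$ if $\cF_j$ contains no edgeless graph. The system $\cF$ is
\begin{itemize}
\item \emph{local} if at most one colour is active;
\item \emph{bipartite} if exactly two colours are active, and both of their families contain a graph of maximum degree one;
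\item \emph{global} otherwise.
\end{itemize}
\end{dfn}

\begin{thm}\label{thm:random}
Let $\cF$ be a system with $\beta(\cF)>0$. If $\cF$ is global, then the property that $G(n,p)$ is $\cF$-Ramsey has a sharp threshold. Otherwise it has no semi-sharp threshold.
\end{thm}

\subsection{Randomly perturbed graphs}
In the model of Bohman, Frieze and Martin~\cite{BFM}, the random edges are added to an arbitrary dense graph. Fix a tuple $\bH$, write $T_k(n)$ for the $k$-partite Tur\'an graph, and set
\begin{align*}
P_d(n,p)&:=\min\left\{\PP\big(G\cup G(n,p)\text{ is $\bH$-Ramsey}\big):V(G)=[n],\ e_G\ge d\tbinom n2\right\},\\
Q_k(n,p)&:=\PP\big(T_k(n)\cup G(n,p)\text{ is $\bH$-Ramsey}\big).
\end{align*}
Thus $P_d\le Q_k$ whenever $d\le1-1/k$. The following notion comes from \cite[Section~4]{DMT} and~\cite{CFH}.

\begin{dfn}
A \emph{$k$-cover} of $\bH$ is a sequence of systems $(\cF^1,\dots,\cF^k)$, where $\cF^i_j$ consists of induced subgraphs of $H_j$, such that for every $j$ and every partition $V(H_j)=U_1\cup\dots\cup U_k$ into possibly empty sets, some $i$ has $H_j[U_i]\in\cF^i_j$. Let
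\[\beta_k:=\max_{(\cF^1,\dots,\cF^k)}\ \min_{i\in[k]}\beta(\cF^i).\]
A cover attaining the maximum is \emph{optimal}, and its \emph{critical} systems are those with $\beta(\cF^i)=\beta_k$.
\end{dfn}

Extending a theorem of Krivelevich, Sudakov and Tetali~\cite{KST}, Das, Morris and Treglown~\cite{DMT} found the threshold for $P_d$ when $r=2$ and one of the two graphs is a clique. The general case was settled recently.

\begin{thm}[Calbet, Falgas-Ravry and Hyde~\cite{CFH}]\label{thm:CFH}
Let $k\ge2$ and $1-\frac1{k-1}<d\le1-\frac1k$. If $\beta_k>0$, then $n^{-1/\beta_k}$ is a threshold for $P_d$.
\end{thm}

It was noted in~\cite{DMT} that this threshold is semi-sharp for some pairs of cliques and not for others. Our first main result decides the question in every case, separately for the two sides of the threshold.

\begin{thm}\label{thm:semi}
Let $\bH$ be any tuple of graphs, let $k\ge2$ and $1-\frac1{k-1}<d\le1-\frac1k$, and suppose $\beta_k>0$.
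\begin{enumerate}
\item[(a)] If some optimal $k$-cover has only global critical systems, then $P_d(n,cn^{-1/\beta_k})\to0$ for some $c>0$. Otherwise $\liminf P_d(n,cn^{-1/\beta_k})>0$ for every $c>0$.
\item[(b)] If some optimal $k$-cover has only local critical systems, then $\limsup P_d(n,Cn^{-1/\beta_k})<1$ for every $C>0$. Otherwise $P_d(n,Cn^{-1/\beta_k})\to1$ for $C=\big(d-1+\frac1{k-1}\big)^{-K}$, where $K$ depends only on $\bH$ and $k$.
\end{enumerate}
\end{thm}

Unlike the arguments of~\cite{DMT,CFH}, the proof avoids the Regularity Lemma, which is why the dependence on $d$ is polynomial.\footnote{The $1$-statement for Tur\'an graphs is stated in~\cite{CFH} with a constant $C$ for every $\bH$. In the first case of (b), that constant has to be replaced by a function tending to infinity. Theorem~\ref{thm:CFH} is unaffected.}

Our second main result closes the gap between $c$ and $C$ at the densities where the order of the threshold changes. A cover is \emph{minimal} if it ceases to be a cover when any graph is removed from any of its families.

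\begin{thm}\label{thm:sharp}
Let $\bH$ be any tuple of graphs, let $k\ge2$ and $d=1-1/k$, and suppose $\beta_{k+1}<\beta_k$.
\begin{enumerate}
\item[(a)] For every $\eps>0$ and $p=p(n)\le1/(1+\eps)$, we have $P_d(n,(1+\eps)p)\ge Q_k(n,p)-o(1)$.
\item[(b)] If all critical systems of all minimal optimal $k$-covers are global, then $P_d$ has a sharp threshold.
\end{enumerate}
\end{thm}

There is a simple sufficient condition that does not require listing the optimal covers.

\begin{cor}\label{cor:generic}
Let $k\ge2$. Suppose that $\beta_k\ne1$ and that no subgraph $J$ of any $H_j$ has $m(J)=\beta_k$. Then $P_d$ has a semi-sharp threshold whenever $1-\frac1{k-1}<d\le1-\frac1k$. If also $\beta_{k+1}<\beta_k$, then $P_{1-1/k}$ has a sharp threshold.
\end{cor}

For two cliques the answer is explicit.

\begin{cor}\label{cor:cliques}
Let $\bH=(K_s,K_t)$ with $3\le s\le t$, and let $0<d\le1/2$. Then $P_d$ has a semi-sharp threshold if and only if $t\notin\{s,s+1,2s\}$. In that case $P_{1/2}$ has a sharp threshold.
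\end{cor}

The first assertion is in \cite[Corollary~1.12]{DMT}, apart from the exception $t=s+1$, which is missing there.

\subsection{Some intuition for the width of the transition}
Friedgut's criterion attributes a coarse threshold to a fixed sparse graph $B$, one random copy of which does more to make the graph Ramsey than a constant-factor increase in $p$. When the forbidden graphs are not balanced, it is hard to describe how $B$ interacts with the random edges around it. We avoid doing so by observing that an edge with differently coloured ends lies in no monochromatic subgraph. It therefore suffices to find a location for $B$ at which all its \emph{monochromatic} edges are already present. We show that the location can be chosen so that these edges form a very sparse graph, which the additional random edges are certain to supply.

In a perturbed graph, one vertex class may be governed by a global system and another by the appearance of a small subgraph. This produces behaviour that, by Theorem~\ref{thm:random}, never occurs in $G(n,p)$. In particular, Theorem~\ref{thm:semi} cannot be upgraded to sharp thresholds without a further hypothesis.

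\begin{prop}\label{prop:example}
For $\bH=(K_3,K_{1,2},K_2,K_2)$ we have $\beta_3<\beta_2$, and $P_{1/2}$ has a semi-sharp threshold but no sharp threshold.
\end{prop}

\subsection{Notation}
We write $v_G$ and $e_G$ for the numbers of vertices and edges of $G$, and $kG$ for the union of $k$ disjoint copies of $G$. A \emph{$q$-random} subset contains each element independently with probability $q$. An event holds \emph{w.h.p.} if its probability tends to $1$. We set
\[\Phi_J(n,p):=\min\{n^{v_I}p^{e_I}:I\subseteq J,\ e_I>0\},\]
with $\Phi_J=\infty$ for edgeless $J$. Rounding is ignored where it is immaterial.

\subsection{Organisation of the paper}
Section~\ref{sec:perturbed} contains the proofs of the results on perturbed graphs. They rely on Theorem~\ref{thm:random} and on two robustness statements, Propositions~\ref{prop:robust} and~\ref{prop:trade}, all three of which are proved in Section~\ref{sec:random}. Section~\ref{sec:conc} discusses what remains open.

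\section{Proofs of the perturbed thresholds}\label{sec:perturbed}

\subsection{The 0-statements}\label{sec:zero}
Covers enter through the following fact, which is used in~\cite{CFH}.

\begin{obs}\label{obs:join}
Let the vertex set of a graph be partitioned into classes $X_1,\dots,X_k$, with all edges between different classes present. A colouring is good for $\bH$ if and only if there is a $k$-cover such that its restriction to $X_i$ is good for $\cF^i$ for every $i$. The cover may be taken to be minimal.

Sufficiency is immediate. For necessity, let $\cF^i_j$ consist of the induced subgraphs of $H_j$ that have no copy of colour $j$ in $X_i$, and then pass to a minimal subcover.
\end{obs}

\begin{lem}\label{lem:local}
Let $\cF$ be local or bipartite, and let $\beta=\beta(\cF)$.
\begin{enumerate}
\item[(i)] If $\cF$ is bipartite then $\beta=1$. If $j$ is the only active colour then $\beta=\min_{F\in\cF_j}m(F)$. If no colour is active then $\beta=0$.
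\item[(ii)] There is an $\cF$-Ramsey graph $L_\cF$ with $m(L_\cF)=\beta$.
\item[(iii)] If $\cF$ is local, $\beta>0$ and $p=O(n^{-1/\beta})$, then $G(n,p)$ has a good colouring with probability $\Omega(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
We always have $\beta(F_1,\dots,F_r)\ge\max_jm(F_j)$, and $\beta(F_1,\dots,F_r)\ge1$ if two of the graphs have edges. Choosing edgeless graphs for the inactive colours gives equality in (i).

A good colouring uses the inactive colours on boundedly many vertices. So for (ii) we may take sufficiently many disjoint copies of $K_3$, of the minimising graph $F$, or of $K_1$, respectively. In the first case, each triangle that uses only active colours has a monochromatic edge, and we obtain a large monochromatic matching.

For (iii), each member of the active family has a subgraph $J$ with $e_J\ge\beta v_J$. By Harris's inequality, all these subgraphs are absent with probability at least $\prod_J(1-p^{e_J})^{n^{v_J}}=\Omega(1)$. We may then give every vertex the active colour.
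\end{proof}

We can now prove the first assertions of Theorem~\ref{thm:semi}(a) and (b). Take the given optimal cover, and let $V_1,\dots,V_k$ be the classes of $T_k(n)$. The graphs $G(n,p)[V_i]$ are independent. When $p=\Theta(n^{-1/\beta_k})$, those whose systems are not critical w.h.p.\ have good colourings, by Theorem~\ref{thm:order}. In (a), the same is true of the critical ones when $c$ is small, by Theorems~\ref{thm:order} and~\ref{thm:random}. In (b), the critical ones have good colourings with probability $\Omega(1)$, by Lemma~\ref{lem:local}(iii). Observation~\ref{obs:join} and the bound $P_d\le Q_k$ give both assertions.

\subsection{The 1-statements}

\subsubsection{Structure in dense graphs}
We use the following combination of supersaturation and stability.

\begin{thm}[Balogh, Bushaw, Collares, Liu, Morris and Sharifzadeh~\cite{BBCLMS}]\label{thm:stab}
For each $k\ge1$ there is $c_k>0$ such that the following holds. If at least $t\ge1$ edges must be deleted to make an $n$-vertex graph $G$ $k$-partite, then $G$ contains at least $c_kn^{k-1}\big(e_G+t-(1-\frac1k)\frac{n^2}2\big)$ copies of $K_{k+1}$.
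\end{thm}

We also need an inequality going back to Erd\H os~\cite{Er}, which follows from $b$ applications of Jensen's inequality. If $\cA\subseteq[n]^b$ has density at least $\rho$, and $X_1,\dots,X_b$ each consist of $h$ independent uniform samples from $[n]$, then
\begin{equation}\label{eq:box}
\PP(X_1\times\dots\times X_b\subseteq\cA)\ge\rho^{h^b}.
\end{equation}

\subsubsection{Probabilistic tools}
The first tool is a standard form of Janson's inequality; see \cite[Theorems~2.14 and~3.9]{JLR}.

\begin{lem}\label{lem:janson}
For every graph $J$ there is $c_J>0$ such that, if $\cA$ is a set of at least $\rho n^{v_J}>0$ injections $V(J)\to[n]$, then the probability that no member of $\cA$ embeds $J$ in $G(n,p)$ is at most $\exp(-c_J\rho^2\Phi_J(n,p))$.
\end{lem}

The second is a variant of \cite[Theorem~2.8]{DMT} and of its multicolour extension in~\cite{CFH}. We give a short proof in Section~\ref{sec:robust}.

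\begin{prop}\label{prop:robust}
Let $\cF$ be a non-local system whose graphs have at most $h$ vertices. There are $\delta,C>0$ such that the following holds for large $n$. If $p\ge Cn^{-1/\beta(\cF)}$ and $\cX\subseteq[n]^h$ has $|\cX|\le\delta n^h$, then with probability at least $1-\exp(-n^\delta)$, for every colouring of $G(n,p)$ there is a tuple in $[n]^h\setminus\cX$ on whose entries the colouring is not good.
\end{prop}

\subsubsection{An embedding procedure}
We shall build a complete $k$-partite subgraph of the dense graph a few vertices at a time, placing monochromatic subgraphs of the random graph inside its classes. The place to look at each step is found by a form of dependent random choice (see~\cite{FS}).

\begin{prop}\label{prop:embed}
Let $k\ge2$, let $\cR$ be a finite set of non-local systems, and let $L$ be a graph. Suppose that every $k$-cover of $\bH$ has a system that lies in $\cR$ or for which $L$ is Ramsey. Then there is $K$ such that the following holds. If an $n$-vertex graph $G$ has at least $\rho n^k$ copies of $K_k$, where $\rho\ge n^{-1/K}$, and $p\ge\rho^{-K}n^{-1/\beta(\cF)}$ for all $\cF\in\cR$, then
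\[\PP\big(G\cup G(n,p)\text{ is not $\bH$-Ramsey}\big)\le\exp\big(-\rho^K\Phi_{kL}(n,p)\big)+o(1).\]
\end{prop}

\begin{proof}
Choose $h,\delta,C$, with $\delta<1$, so that Proposition~\ref{prop:robust} holds for every system in $\cR$. Let $Q$ be the complete $k$-partite graph in which each class consists of a copy of $V(L)$ and, for each system in $\cR$, a \emph{block} of $h$ further vertices. Let $s$ be the size of a class.

The \emph{weight} $w(\psi)$ of a partial map $\psi$ from $V(Q)$ to $V(G)$ is the probability that a uniformly random extension of $\psi$ is a homomorphism from $Q$ to $G$. By \eqref{eq:box}, the empty map has weight at least $\rho_0:=\rho^{s^k}$.

\begin{clm}
Let $w=w(\psi)>0$ and let $X$ be a block disjoint from the domain of $\psi$. There is $U\subseteq V(G)$ with $|U|\ge wn/4$ such that at most $\delta|U|^h$ maps $x:X\to U$ have $w(\psi\cup x)<\delta w/2$.
\end{clm}

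To see this, let $\phi$ be a uniformly random homomorphism extending $\psi$. Let $U$ be the common neighbourhood of the images of the $k-1$ classes not containing $X$. Given $\phi$ outside $X$, the restriction $\phi|_X$ is uniform in $U^X$.

A uniformly random extension of $\psi$ is a homomorphism with $|U|<wn/4$ with probability at most $w/4$, because $X$ must be mapped into $U$. Hence $\PP(|U|<wn/4)\le1/4$. Similarly $\PP(w(\psi\cup\phi|_X)<\delta w/2)\le\delta/2$, so by Markov's inequality $U$ fails the second requirement with probability at most $1/2$. The claim follows.

Put $\rho_1:=(\delta/2)^{k|\cR|}\rho_0/2$. For each $\psi$ of weight at least $\rho_1$ and each unused block $X$, fix a set $U$ as in the claim. Since $\rho\le1/2$, for large $K$ we have $|U|\ge\sqrt n$ and $p\ge C|U|^{-1/\beta(\cF)}$ for all $\cF\in\cR$. Apply Proposition~\ref{prop:robust} to $G(n,p)[U]$ and the system of $X$, taking $\cX$ to be the set of exceptional maps. There are polynomially many pairs $(\psi,X)$, so w.h.p.\ all these applications succeed.

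Now consider the maps defined on the $k$ copies of $V(L)$. A proportion at least $\rho_0/2$ of them have weight at least $\rho_0/2$, and only a proportion $O(1/n)$ fail to be injective. By Lemma~\ref{lem:janson}, some map of weight at least $\rho_0/2$ embeds $kL$ in $G(n,p)$, except with probability $\exp(-\rho^K\Phi_{kL}(n,p))$.

Suppose all these events hold, and take any colouring. Starting from this map, we embed the blocks one at a time, each onto a set where the colouring is not good for the system of that block. The weight stays at least $\rho_1$, so the final map is a homomorphism. The images of its classes are therefore disjoint and completely joined in $G$. Each contains $L$, and on each the colouring is good for no system in $\cR$. By Observation~\ref{obs:join}, the colouring is not good for $\bH$.
\end{proof}

\subsubsection{Completing the proof of Theorem~\ref{thm:semi}}
By Theorem~\ref{thm:stab}, every large graph of density at least $d$ has at least $\rho n^k$ copies of $K_k$, where $\rho=c_{k-1}(d-1+\frac1{k-1})/4$. Every $k$-cover that is not optimal has a system with $\beta(\cF)<\beta_k$. Below we consider only the finitely many systems that occur in covers, and an empty union of graphs is taken to be $K_1$.

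Suppose that every optimal cover has a critical system that is not global. Let $\cR$ consist of the global systems with $\beta(\cF)<\beta_k$. Let $L$ be the disjoint union of the graphs $L_\cF$ over the non-global systems with $\beta(\cF)\le\beta_k$. For $p=cn^{-1/\beta_k}$ we have $\Phi_{kL}(n,p)=\Omega(1)$, so Proposition~\ref{prop:embed} gives $P_d(n,p)=\Omega(1)$. This proves (a).

Suppose that every optimal cover has a critical system that is not local. Let $\cR$ consist of the non-local systems with $\beta(\cF)\le\beta_k$. Let $L$ be the disjoint union of the $L_\cF$ over the local systems with $\beta(\cF)<\beta_k$. For $p=\rho^{-K}n^{-1/\beta_k}$ we have $\Phi_{kL}(n,p)\to\infty$, and so $P_d(n,p)\to1$. This proves (b). \qed

\subsection{The Tur\'an graph is asymptotically extremal}
Under the hypothesis of Theorem~\ref{thm:sharp}, Proposition~\ref{prop:embed} will dispose of every graph that is not within $n^{2-\Omega(1)}$ edges of $T_k(n)$. We show that the missing edges help the colourer no more than deleting a small random set of vertices would. That loss is then recovered by the next result, proved in Section~\ref{sec:trade}. Here $T_1(n)$ is edgeless.

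\begin{prop}\label{prop:trade}
Fix a system $\cF$ and $k\ge1$, and let $\mu_n(p)$ be the probability that $T_k(n)\cup G(n,p)$ is $\cF$-Ramsey. For every $\eps>0$ there is $\theta>0$ such that
\[\mu_{n'}((1+\eps)p)\ge\mu_n(p)-o(1),\]
uniformly over $(1-\theta)n\le n'\le n$ and $0<p\le1/(1+\eps)$.
\end{prop}

\subsubsection{Deleting few vertices}
We need a failure probability small enough for a union bound over polynomially many sets. It comes from the theorem below, combined with the maximal-set argument of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ}. We write $W_q$ for a $q$-random subset of $[n]$.

\begin{thm}[Frankston, Kahn, Narayanan and Park~\cite{FKNP}]\label{thm:spread}
There is $K_0$ such that the following holds. Let $\cM$ be an increasing family of subsets of $[n]$, where $n\ge2$. Suppose some random member $Z$ of $\cM$ satisfies $\PP(S\subseteq Z)\le q^{|S|}$ for all $S$. Then $\PP(W_p\in\cM)\ge1/2$ whenever $K_0q\log n\le p\le1$.
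\end{thm}

\begin{lem}\label{lem:kernel}
For all $\theta,\eta\in(0,1)$ and $K>0$ there is $M$ such that the following holds for large $n$ and $\gamma=n^{-\eta}$. If $\cM$ is increasing and $\PP(W_\theta\in\cM)\le1-\theta$, then some set $Y$ with $|Y|\le M$ satisfies $\PP(W_\gamma\setminus Y\in\cM)\le n^{-K}$.
\end{lem}

\begin{proof}
Let $s=\lceil2K/\eta\rceil$, choose $t$ with $(1-(\theta/2)^s)^t<\theta/2$, and put $M=st$. Suppose that no set $Y$ is suitable.

Given $Y$ with $|Y|\le M$, let $Z$ be $W_\gamma\setminus Y$ conditioned to lie in $\cM$. Take a maximal set $S$ with $\PP(S\subseteq Z)\ge\gamma^{|S|/2}$. Then $S\cap Y=\emptyset$, and $|S|\le s$ because $\PP(S\subseteq Z)\le n^K\gamma^{|S|}$. By maximality, $Z\setminus S$ conditioned on $S\subseteq Z$ satisfies the hypothesis of Theorem~\ref{thm:spread} for the family $\{A:A\cup S\in\cM\}$, with $q=\sqrt\gamma$. As $\sqrt\gamma\log n=o(1)$, the set $W_{\theta/2}$ dominates a union of $\omega(1)$ independent trials. Hence $W_{\theta/2}\cup S\in\cM$ w.h.p.

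Repeating this gives $t$ disjoint such sets $S$. A second, independent copy of $W_{\theta/2}$ contains one of them with probability more than $1-\theta/2$. So $\PP(W_\theta\in\cM)\ge1-\theta/2-o(1)$, a contradiction.
\end{proof}

\subsubsection{Deleting few edges}

\begin{lem}\label{lem:missing}
Fix $\theta,\eta\in(0,1)$. Let $T=T_k(n)$, and let $D\subseteq T$ have maximum degree $O(n^{1-2\eta})$. Let $\Gamma$ be a graph on $[n]$ such that $(T\cup\Gamma)-W_\theta$ is $\bH$-Ramsey with probability at least $\theta$. If $\pi$ is a uniformly random permutation preserving each class of $T$, then $(T\setminus\pi(D))\cup\Gamma$ is $\bH$-Ramsey with probability $1-o(1)$, uniformly in $\Gamma$ and $D$.
\end{lem}

\begin{proof}
Let $h=\max_jv_{H_j}$ and $s=hrk^{h+1}$. Let $\cM$ be the increasing family of sets $Z$ for which $(T\cup\Gamma)-Z$ is not Ramsey. Take $Y$ from Lemma~\ref{lem:kernel} with $K=s+1$. For a set $S$, let $Z(S)$ consist of the vertices outside $Y$ that have a $\pi(D)$-neighbour in $Y\cup S$.

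W.h.p.\ $Y$ spans no edge of $\pi(D)$. We claim that w.h.p.\ also $Z(S)\notin\cM$ for all $S$ with $|S|\le s$. Condition on the restriction of $\pi^{-1}$ to $Y$, and fix a set $S'$ with $|S'|\le s$. Then $Z(\pi(S'))$ meets the classes in independent uniformly random subsets of their vertices outside $Y$, of prescribed sizes $O(n^{1-2\eta})$. With probability at least $1/2$, the set $W_\gamma\setminus Y$ is at least this large in every class. By monotonicity, $\PP(Z(\pi(S'))\in\cM)\le2n^{-s-1}$. A union bound over $S'$ proves the claim.

Now take any colouring. We choose a sequence of $rk^{h+1}$ monochromatic forbidden subgraphs of $T\cup\Gamma$, possibly overlapping. Each is chosen to avoid $Z(S)$, where $S$ is the vertex set of its predecessors.

No edge $xy$ of $\pi(D)$ has $x$ in a later subgraph and $y$ in an earlier one. Indeed, the choice of the later subgraph would force $x\in Y$, and then the choice of the earlier one would force $y\in Y$.

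Some $k$ of the subgraphs have the same colour $j$ and distribute the vertices of $H_j$ among the classes in the same way. From the $i$th of these, take the part lying in the $i$th class. Together these parts form a copy of $H_j$ of colour $j$ in $(T\setminus\pi(D))\cup\Gamma$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:sharp}}
For (a), fix $\beta'$ with $\beta_{k+1}<\beta'<\beta_k$. If $p\le n^{-1/\beta'}$, then $Q_k(n,p)=o(1)$ by Theorem~\ref{thm:order} and Observation~\ref{obs:join}. So assume $p>n^{-1/\beta'}$, put $q=(1+\eps)p$, and let $G$ have density at least $1-1/k$.

Every $(k+1)$-cover has a system with $\beta(\cF)\le\beta_{k+1}$. Put the non-local ones in $\cR$, and let $L$ be the disjoint union of the $L_\cF$ over the local ones. Then $p$ exceeds each $n^{-1/\beta(\cF)}$, $\cF\in\cR$, by a factor $n^{\Omega(1)}$, and $\Phi_{(k+1)L}(n,p)\ge n^{\Omega(1)}$. By Proposition~\ref{prop:embed}, there is $\eta\in(0,1/4)$ such that $G\cup G(n,p)$ is w.h.p.\ Ramsey whenever $G$ has at least $n^{k+1-4\eta}$ copies of $K_{k+1}$.

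If $G$ has fewer copies, then Theorem~\ref{thm:stab} gives a spanning $k$-partite subgraph with $(1-\frac1k)\frac{n^2}2-O(n^{2-4\eta})$ edges. Its classes have size $n/k+o(n)$, and $O(n^{2-4\eta})$ edges are missing between them. Discard the $o(n)$ vertices that miss more than $n^{1-2\eta}$ edges, and trim the classes to equal size. We obtain $G\supseteq T\setminus D$, where $T=T_k(n')$, $n'=n-o(n)$ and $D$ has maximum degree at most $n^{1-2\eta}$.

Fix a small $\theta>0$ and let $\Gamma=G(n',q)$. The hypothesis of Lemma~\ref{lem:missing} holds for $\Gamma$ with probability at least $\PP((T\cup\Gamma)-W_\theta\text{ is Ramsey})-\theta$. The law of $\Gamma$ is invariant under permutations, and w.h.p.\ $T-W_\theta$ contains $T_k((1-2\theta)n)$. Hence
\[\PP\big(G\cup G(n,q)\text{ is Ramsey}\big)\ge Q_k\big((1-2\theta)n,q\big)-\theta-o(1)\ge Q_k(n,p)-\theta-o(1),\]
where the last step is Proposition~\ref{prop:trade}. As $\theta$ can be arbitrarily small, (a) follows.

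For (b), let $\hat p_\cF$ be the sharp threshold of a global system $\cF$, given by Theorem~\ref{thm:random}. With $V_1,\dots,V_k$ the classes of $T_k(n)$, set
\[\hat p(n):=\max_{(\cF^1,\dots,\cF^k)}\ \min_{i:\,\cF^i\text{ critical}}\hat p_{\cF^i}(|V_i|),\]
the maximum being over minimal optimal covers. By Theorem~\ref{thm:order}, $\hat p=\Theta(n^{-1/\beta_k})$. At this scale a class is w.h.p.\ Ramsey for the systems with $\beta(\cF)<\beta_k$, and w.h.p.\ not Ramsey for those with $\beta(\cF)>\beta_k$. Observation~\ref{obs:join} now shows that $\hat p$ is a sharp threshold for $Q_k$. By (a) and the bound $P_d\le Q_k$, it is also one for $P_d$. \qed

\subsection{Consequences}
Corollary~\ref{cor:generic} is immediate, since by Lemma~\ref{lem:local}(i) its hypothesis makes every critical system global.

\begin{proof}[Proof of Corollary~\ref{cor:cliques}]
Let $g(x,y)=2\beta(K_{x+1},K_{y+1})$. This symmetric function satisfies $g(0,y)=y$, and $g(x,y)=y+\frac{x+1}{y+1}$ for $1\le x\le y$. It is strictly increasing in each variable. Only the smallest clique in each family of a cover matters, so $2\beta_k$ is the maximum of $\min_ig(x_i,y_i)$ subject to $\sum_i x_i\le s-1$ and $\sum_i y_i\le t-1$. The $i$th system is local exactly when $x_iy_i=0$.

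Take an optimal solution for $k=3$ with equality in both constraints. Some pair has $x_i+y_i\ge2$, and sharing it between the other two pairs increases both their values. Thus $\beta_3<\beta_2$. Now let $k=2$.

Suppose $t\le s+1$. Since $g(x,y)>s-1$ requires $x+y\ge s$, the pairs $(s-1,0)$ and $(0,t-1)$ are optimal. Both are local, so the threshold is not semi-sharp, by Theorem~\ref{thm:semi}(b).

For $x\le s-1$, the inequality $g(x,y)\ge s$ requires $y\ge s$ or $x=y=s-1$. So if $t=2s$, the optimal pairs must be $(s-1,s-1)$ and $(0,s)$. The second is critical and local, so the threshold is not semi-sharp, by Theorem~\ref{thm:semi}(a).

If $s+2\le t<2s$, the same requirement gives $2\beta_2<s$, while the pairs $(s-1,t-s-1)$ and $(0,s)$ give $2\beta_2>s-1$. If $t>2s$, put $b=\lfloor(t-1)/2\rfloor\ge s$; then $b<g(1,b)\le2\beta_2\le g(s-1,b)<b+1$. In both cases $2\beta_2$ is not an integer. Covers consist of cliques, so Lemma~\ref{lem:local}(i) shows that all critical systems are global. Theorems~\ref{thm:semi} and~\ref{thm:sharp} complete the proof.
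\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Consider a good colouring of a graph whose classes are completely joined. Colour $1$ is either confined to one class, or appears in exactly two and is independent in each. Colours $3$ and $4$ are each confined to one class. Colour $2$ is confined to one class or is used at most once in each class; in the latter case we call its vertices \emph{stray}. Thus, ignoring stray vertices, each of the three colours $2,3,4$ serves at most one class.

Suppose there are three classes, each inducing $2K_{1,2}$. A class in which colour $1$ is independent needs two colours on its non-stray vertices. So colours $2,3,4$ must serve at least $0+2+2$ or $1+1+2$ times, which is impossible. By Observation~\ref{obs:join}, every $3$-cover has a system for which $2K_{1,2}$ is Ramsey. Theorem~\ref{thm:order} then gives $\beta_3\le2/3$.

Now take two classes, and let $\hat p(m)=\Theta(1/m)$ be the sharp threshold of the global system $(K_{1,2},K_2)$. For $p=c/n$ with $c$ small, w.h.p.\ we can colour one class with colours $1,3$ and the other with colours $2,4$. For $p=C/n$ with $C$ large, w.h.p.\ both classes are $(K_2,K_{1,2},K_2,K_2)$-Ramsey, so no good colouring exists. Hence $\beta_2=1$, and by Theorem~\ref{thm:sharp}(a) the threshold for $P_{1/2}$ is semi-sharp.

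Let $n=2m$ and $p\ge(1+\eps)\hat p(m)$. With probability $\Omega(1)$, both classes contain $2K_3$ and are $(K_{1,2},K_2)$-Ramsey. A class in which colour $1$ is independent then needs three colours on its non-stray vertices: use a triangle if it has a stray vertex, and the Ramsey property if not. So colour $1$ cannot appear in both classes. But a class without it uses up all of $2,3,4$, leaving a triangle of colour $1$ in the other. Thus $Q_2(n,p)=\Omega(1)$, and so $P_{1/2}(n,(1+\eps)p)=\Omega(1)$.

Finally, let $\theta>0$ be a small constant and $p\le(1-\eps)\hat p((1-\theta)m)$. W.h.p.\ the greedy algorithm finds an independent set of size $\theta m$ in the second class, exposing only pairs that meet this set. Give it colour $3$. W.h.p.\ the rest of the class has a good colouring with colours $2,4$. The first class is triangle-free with probability $\Omega(1)$, so $P_{1/2}(n,p)\le1-\Omega(1)$.

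Since $\hat p(m)=\Theta(1/m)$, we have $\hat p((1-\theta)m)\ge(1+\theta/2)\hat p(m)$ for infinitely many $m$. Taking $\eps$ small in terms of $\theta$ rules out a sharp threshold.
\end{proof}

\section{Robust and sharp Ramsey properties of random graphs}\label{sec:random}

From Section~\ref{sec:perturbed} we use only \eqref{eq:box} and Lemmas~\ref{lem:local} and~\ref{lem:janson}. Given a non-local system $\cF$, we fix graphs $F_j\in\cF_j$ attaining $\beta=\beta(\cF)$, and order the colours so that $m_1(F_1)\ge\dots\ge m_1(F_r)$. Put $a=m_1(F_2)$ and $\ell=a/\beta$. Then $1\le a\le\beta$, and
\begin{equation}\label{eq:dens}
v_J-e_J/\beta\ge\ell\quad\text{for }J\subseteq F_1,\qquad\ell(v_J-1)-e_J/\beta\ge0\quad\text{for }J\subseteq F_j,\ j\ge2.
\end{equation}

\subsection{Probabilistic tools}

\subsubsection{Friedgut's criterion}
We use the following consequence of the main theorem of~\cite{Fr99}.

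\begin{thm}[Friedgut {\cite[Section~2]{Fr05}}]\label{thm:friedgut}
Suppose that a nontrivial increasing graph property $\mathcal P$, with threshold tending to $0$, has no sharp threshold. Then there are $\delta,\eps>0$, a graph $B$ and a function $p=p(n)$ such that, for infinitely many $n$,
\[\delta<\PP(G(n,p)\in\mathcal P)<1-\delta,\qquad\PP(B\subseteq G(n,p))\ge\delta,\]
and, for a uniformly random injection $\phi:V(B)\to[n]$,
\begin{equation}\label{eq:boost}
\PP\big(G(n,p)\cup\phi(B)\in\mathcal P\big)\ge\PP\big(G(n,p)\cup G(n,\eps p)\in\mathcal P\big)+\delta.
\end{equation}
\end{thm}

\subsubsection{Disjoint copies and boxes}
Part (i) of the next lemma is standard (compare \cite[Theorem~3.29]{JLR}). The use of complete multipartite subhypergraphs alongside Theorem~\ref{thm:friedgut}, as in part (ii), follows~\cite{Fr05}.

\begin{lem}\label{lem:boxes}
Let $F$ be a graph, $0<\ell\le1$ and $\eps>0$. There is $\theta>0$ such that the following hold with $N=\theta n^\ell$, whenever $\Phi_F(n,p)\ge\eps n^\ell$.
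\begin{enumerate}
\item[(i)] With probability $1-e^{-\Omega(N)}$, $G(n,p)$ contains $N$ vertex-disjoint copies of $F$.
\item[(ii)] Let $b$ be fixed and let $\cA\subseteq[n]^b$ have density $\Omega(1)$. W.h.p.\ the vertex sets $X_1,\dots,X_N$ of these copies can be chosen so that $X_{i_1}\times\dots\times X_{i_b}\subseteq\cA$ for $\Omega(N^b)$ sequences of distinct indices. We call these products \emph{boxes}.
\end{enumerate}
\end{lem}

\begin{proof}
If there are no $N$ disjoint copies, then at most $v_FN$ vertices meet all copies. In that event a $\frac12$-random vertex set is $F$-free with probability at least $2^{-v_FN}$. By Chernoff's inequality and Lemma~\ref{lem:janson}, the unconditional probability that it is $F$-free is $e^{-\Omega(n^\ell)}$, with a constant independent of $\theta$. Taking $\theta$ small proves (i).

After a random permutation of the vertices, the $X_i$ are uniformly random disjoint sets. Any $2b$ of them are within total variation distance $O(1/n)$ of independent samples. So by \eqref{eq:box} each sequence gives a box with probability $\Omega(1)$, and the indicators for disjoint sequences have covariance $O(1/n)$. Chebyshev's inequality gives (ii).
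\end{proof}

\subsection{Proof of Proposition~\ref{prop:robust}}\label{sec:robust}
We expose two independent copies of $G(n,p/2)$, and assume $C\ge2$. By \eqref{eq:dens} and Lemma~\ref{lem:boxes}(i), with probability $1-e^{-\Omega(N)}$ the first contains $N=\theta n^\ell$ disjoint copies of $F_1$, where $\theta$ does not depend on $C$. Let $P$ be their vertex set.

For $j\ge2$, \eqref{eq:dens} gives $\Phi_{F_j}(N/4r,p/2)=\Omega(CN)$. Take $C$ large, and apply Lemma~\ref{lem:janson} with a union bound over the at most $2^{hN}$ subsets of $P$. With probability at least $1-e^{-N}$, every set of $N/4r$ vertices of $P$ contains each of $F_2,\dots,F_r$ in the second graph.

In any colouring of $P$, either half of the copies of $F_1$ have colour $1$, or some colour $j\ge2$ occurs at least $N/2r$ times. Either way, we greedily find $M=N/4rh$ disjoint monochromatic forbidden subgraphs. For each colouring of $P$, extend their vertex sets to $M$ disjoint $h$-tuples of distinct vertices.

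Now apply a uniformly random permutation of $[n]$, which does not change the law of the graph. As $Mh\le n/2$, the probability that all $M$ tuples land in $\cX$ is at most $(2^h\delta)^M$. For small $\delta$ we have $r^{hN}(2^h\delta)^M\le e^{-N}$, and a union bound over the colourings of $P$ finishes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:trade}}\label{sec:trade}
We compare the influence of a vertex with that of its edges, in the spirit of Aizenman and Grimmett~\cite{AG}. Let $n/2\le m<n$ and $\Gamma=T_k(m)\cup G(m,p)$. Add a vertex $v$, with its random edges, to a smallest class $V$. Let $g=g(\Gamma)$ be the conditional probability that the resulting graph has a good colouring.

\begin{clm}
There is $c=c(\cF,k)>0$ such that, for every $p$, the probability that $\Gamma$ has a good colouring and $g<c$ is at most $e^{-m}$.
\end{clm}

Let $h$ bound the orders of the graphs in $\cF$, and fix $rh$ disjoint subsets of $V$, each of size $w=\lfloor|V|/rh\rfloor$. Take one of these sets $W$, a colouring $\sigma$ of $\Gamma-W$ and a colour $j$. Let $q(W,\sigma,j)$ be the probability that we obtain a good colouring when a new vertex of class $V$, with its random edges, is added to $\Gamma-W$ in colour $j$.

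Given $\Gamma-W$, the vertices of $W$ are independent trials of this experiment. If $q(W,\sigma,j)<c_0$, then at least $w/r$ of them succeed with probability at most $2^wc_0^{w/r}$. For a small constant $c_0$, a union bound over the at most $hr^{m+2}$ triples $(W,\sigma,j)$ shows that this never happens, except with probability $e^{-m}$.

Suppose it never happens, and let $\sigma$ be a good colouring of $\Gamma$. Some colour $j$ is a most frequent colour in $h$ of the sets $W$. Each of these has $q(W,\sigma|_{\Gamma-W},j)\ge c_0$. Give $v$ colour $j$. Any forbidden subgraph through $v$ avoids one of these $h$ sets. For each set, the absence of such a subgraph avoiding it is a decreasing event in the edges at $v$. Harris's inequality gives $g\ge c_0^h$, proving the claim.

It follows that
\[\mu_{m+1}(p)-\mu_m(p)=\EE\big[(1-g)\mathbf 1\{\Gamma\text{ is not Ramsey}\}\big]\le c^{-1}\EE[g(1-g)]+e^{-m}.\]
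By the Efron--Stein inequality, $\EE[g(1-g)]\le p(1-p)\sum_{e\ni v}\PP(e\text{ is pivotal})$. The class of $v$ has more than $m/k$ interchangeable vertices, so by Russo's formula the sum is at most $(2k/m)\mu'_{m+1}(p)$.

Put $p(t)=e^t/(1+e^t)$, so that $p'=p(1-p)$. With $u_m(t)=\mu_m(p(t))$ and $\lambda=4k/(cn)$, we have shown that
\[u_{m+1}-\lambda u'_{m+1}\le u_m+e^{-m}.\]
If $\xi$ is exponential with mean $\lambda$, integration by parts gives $\EE[(u_{m+1}-\lambda u_{m+1}')(t+\xi)]=u_{m+1}(t)$. Hence $u_{m+1}(t)\le\EE u_m(t+\xi)+e^{-m}$. Iterating with independent copies of $\xi$,
\[u_n(t)\le\EE\,u_{n'}(t+\xi_1+\dots+\xi_{n-n'})+o(1).\]
W.h.p.\ the sum of the $\xi_i$ is at most $5k\theta/c$. Since $p(t+s)\le e^sp(t)$ for $s\ge0$, it suffices to choose $\theta\le1/2$ with $e^{5k\theta/c}\le1+\eps$. \qed

\subsection{Colouring sparse graphs}
We need colourings of the graph $B$ whose colour classes are strictly sparser than the critical density; it is not enough that they avoid the forbidden graphs. When $a=\beta$, the familiar degeneracy argument suffices.

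\begin{lem}\label{lem:lists}
Let $\beta>1$ and $m(B)\le\beta$. Given a list of two colours at each vertex, $B$ can be coloured from the lists so that the graph $B'$ of monochromatic edges has $m_1(B')<\beta$.
\end{lem}

\begin{proof}
Order the vertices so that each has at most $2\beta$ earlier neighbours. Colour greedily so that each has at most $\beta$ earlier neighbours of its own colour. A set of $s\ge2$ vertices then spans at most $1+\beta(s-2)<\beta(s-1)$ edges of $B'$.
\end{proof}

The case $a<\beta$ requires more.

\begin{lem}\label{lem:partition}
Let $1\le a<\beta$ and $m(B)\le\beta$. There is $A\subseteq V(B)$ such that $m_1(B[A])<a$, and $\beta v_J-e_J>a$ for every subgraph $J$ of $B-A$ with $v_J\ge1$.
\end{lem}

\begin{proof}
For $S\subseteq V(B)$, let $e(S)$ be the number of edges inside $S$, and put $f(S)=\beta|S|-e(S)$. A \emph{core} is a minimal nonempty set with $f(S)\le a$. Every core has at least three vertices, since $2\beta-1>\beta>a$. The second requirement says that $A$ meets every core. A \emph{cluster} is the union of the cores in a connected component of the hypergraph of cores. Distinct clusters are disjoint.

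Since $m(B)\le\beta$, the max-flow min-cut theorem lets us divide a unit of weight on each edge between its ends so that no vertex receives more than $\beta$. For $x$ in a cluster $D$, let $w(x)$ be the weight that $x$ receives from edges leaving $D$. The total weight received by $D$ is $e(D)+w(D)$, so $w(D)\le f(D)$.

\begin{clm}
Each cluster $D$ has a subset $A_D$ meeting all its cores, such that $e(S)+w(S)<a|S|/2$ for every nonempty $S\subseteq A_D$.
\end{clm}

If $D$ is itself a core, take one vertex $x$ of least weight. Then $w(x)\le a/3$.

Otherwise, let $x_0$ have the largest weight in $D$. Starting from $U=\{x_0\}$ and $A_D=\emptyset$, we enlarge both sets, keeping $A_D\subseteq U\setminus\{x_0\}$ and ensuring that $A_D$ meets every core inside $U$. While $U\ne D$, some core meets $U$ without being contained in it. Among these cores choose $S$ so that $X=S\setminus U$ is minimal under inclusion. Among those with this remainder $X$, choose $S$ disjoint from $A_D$ if possible. Add $X$ to $U$, and if $S\cap A_D=\emptyset$, add one vertex of $X$ to $A_D$.

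Consider a core that lies in $U\cup X$ but not in $U$. It meets $U$, as otherwise it would be a proper subset of $S$. Its remainder is therefore exactly $X$, and our rule ensures that it meets the new set $A_D$.

Next, $S\cap U$ is a nonempty proper subset of a core, so $f(S\cap U)>a\ge f(S)$. Hence
\[f(U\cup S)=f(U)+f(S)-f(S\cap U)-e(X,U\setminus S)<f(U)-e(X,U\setminus S).\]
Any new edge inside $A_D$ joins $X$ to $U\setminus S$. So $f(U)+e(A_D)$ strictly decreases at each step. After the first step $U$ is a core and this quantity is at most $a$. There is at least one more step, so at the end
\[w(D)+e(A_D)\le f(D)+e(A_D)<a.\]
This gives the claim for sets of size at least two. A single vertex $x\in A_D$ differs from $x_0$, so $w(x)\le w(D)/2<a/2$. The claim is proved.

Let $A$ be the union of the sets $A_D$. For $S\subseteq A$ with $|S|\ge2$,
\[e(S)\le\sum_D\big(e(S\cap D)+w(S\cap D)\big)<\frac{a|S|}2\le a(|S|-1).\qedhere\]
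\end{proof}

\subsection{Proof of Theorem~\ref{thm:random}}
The following lemma makes the intuition of the introduction precise.

\begin{lem}\label{lem:absorb}
Let $\cF$ be non-local with $\beta=\beta(\cF)>1$, let $m(B)\le\beta$, and let $\eps>0$. Let $\cA$ be a set of at least $\eps n^{v_B}$ injections $V(B)\to[n]$, and let $p\ge\eps n^{-1/\beta}$. With probability $1-o(1)$, uniformly in $\cA$, for every good colouring of $G(n,p)$ there is $\phi\in\cA$ such that all monochromatic edges of $\phi(B)$ belong to $G(n,p)$.
\end{lem}

\begin{proof}
The graph $G(n,p)$ contains independent copies $\Gamma_1$ and $\Gamma_2$ of $G(n,p/2)$.

\smallskip
\emph{Case 1: $a=\beta$.} Let $F$ be the disjoint union of $F_1,\dots,F_r$. Then $m_1(F)\le\beta$, so $\Phi_F(n,p/2)=\Omega(n)$. Apply Lemma~\ref{lem:boxes}(ii) to $\Gamma_1$ with $\ell=1$. In a good colouring, none of the resulting sets $X_i$ is monochromatic.

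Fix any colouring of $\bigcup X_i$ with this property. By Lemma~\ref{lem:lists}, each box contains a map $\phi$ for which the graph of monochromatic edges has $1$-density less than $\beta$. The same spanning subgraph $B'$ of $B$ arises in this way for $\Omega(n^{v_B})$ maps. Since $\Phi_{B'}(n,p/2)\ge n^{1+\Omega(1)}$, Lemma~\ref{lem:janson} shows that one of them embeds $B'$ in $\Gamma_2$, except with probability $e^{-\omega(n)}$. There are at most $r^n$ colourings, so a union bound applies.

\smallskip
\emph{Case 2: $a<\beta$.} Now $\ell<1$. Take $A$ from Lemma~\ref{lem:partition}. Let $\cA'$ be the set of injections $A\to[n]$ with at least $(\eps/2)n^{v_B-|A|}$ extensions in $\cA$, so that $|\cA'|\ge(\eps/2)n^{|A|}$. We show that three events hold w.h.p.

First, for every good colouring, some $\psi\in\cA'$ embeds $B[A]$ in $G(n,p)$ using no vertex of colour $1$. This is trivial if $A=\emptyset$. Otherwise apply Lemma~\ref{lem:boxes}(ii) to $\Gamma_1$, $F_1$ and $\cA'$. Each of the $N=\Theta(n^\ell)$ sets $X_i$ has a vertex not of colour $1$. For any choice of one vertex from each $X_i$, there are $\Omega(N^{|A|})$ members of $\cA'$ that map into the chosen set. As $m_1(B[A])<a$, we have $\Phi_{B[A]}(N,p/2)\ge Nn^{\Omega(1)}$. Apply Lemma~\ref{lem:janson} to $\Gamma_2$, with a union bound over the $e^{O(N)}$ choices.

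Second, every good colouring has at most $rz$ vertices not of colour $1$, where $z=n^\ell\log^2n$. Indeed, \eqref{eq:dens} gives $\Phi_{F_j}(z,p)=\Omega(z\log^2n)$ for $j\ge2$. By Lemma~\ref{lem:janson}, w.h.p.\ each of the at most $e^{z\log n}$ sets of size $z$ contains $F_j$.

Third, for every $\psi\in\cA'$ and every set $Z$ with $|Z|\le rz$, some extension of $\psi$ in $\cA$ embeds $B-A$ in $G(n,p)-Z$. Since $rz=o(n)$, there are $\Omega(n^{v_B-|A|})$ candidates. By the choice of $A$ we have $\Phi_{B-A}(n,p)\ge n^{\ell+\Omega(1)}$. There are only $\exp(O(n^\ell\log^3n))$ pairs $(\psi,Z)$, so Lemma~\ref{lem:janson} applies once more.

Given a good colouring, take $\psi$ from the first event, and let $Z$ be the set of vertices not of colour $1$. The third event gives $\phi\in\cA$ for which the edges inside $A$ and inside $V(B)\setminus A$ are all present. The remaining edges join colour $1$ to a different colour.
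\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Suppose $\cF$ is not global. For every $c>0$, Lemma~\ref{lem:janson} shows that $G(n,cn^{-1/\beta(\cF)})$ contains $L_\cF$ with probability $\Omega(1)$. So there is no semi-sharp threshold.

Now let $\cF$ be global. In the first two cases below, we suppose that there is no sharp threshold and take $\delta,\eps,B,p$ from Theorem~\ref{thm:friedgut}. Along the relevant subsequence $p=\Theta(n^{-1/\beta})$ by Theorem~\ref{thm:order}, and therefore $m(B)\le\beta$. Let $G=G(n,p)$ and $\Gamma=G(n,\eps p)$ be independent.

\smallskip
\emph{Case 1: $\beta>1$.} Let $\cA(G)$ be the set of injections $\phi$ for which $G\cup\phi(B)$ is Ramsey. Fix $G$ such that $\cA(G)$ contains at least a $\delta/2$ proportion of all injections. Then w.h.p.\ $\Gamma$ satisfies the conclusion of Lemma~\ref{lem:absorb} for $\cA(G)$.

In that event, a good colouring of $G\cup\Gamma$ would also be good for $G\cup\phi(B)$ for some $\phi\in\cA(G)$, because every monochromatic edge of the latter graph lies in the former. So $G\cup\Gamma$ is Ramsey. Averaging over $G$,
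\[\PP(G\cup\phi(B)\text{ is Ramsey})\le\PP(G\cup\Gamma\text{ is Ramsey})+\delta/2+o(1),\]
which contradicts \eqref{eq:boost}.

\smallskip
\emph{Case 2: $\beta=1$ and all graphs in $\cF$ are connected.} Each component of $B$ has at most one cycle. If three colours are active, colour $B$ properly with them. Otherwise two colours are active, and the family of one of them contains neither $K_1$ nor $K_2$. Colour $B$ with these two so that each component has at most one monochromatic edge, of that colour. Either way, we obtain a good colouring $\tau$ of $B$.

By symmetry we may place $B$ on a fixed set of vertices. Let $G'=G-V(B)$. Since $p=\Theta(1/n)$, there is a constant $D$ such that, with probability at least $1-\delta/4$, the set $V(B)$ is independent in $G$ and each of its vertices has degree at most $D$. For $y\in V(G')^{V(B)\times[D]}$, let $G_y$ consist of $G'$, $B$ and all the edges $vy_{v,i}$. Enlarging each neighbourhood at random to size $D$, we see that for uniformly random $y$,
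\[\PP(G\cup B\text{ is Ramsey})\le\PP(G_y\text{ is Ramsey})+\delta/4+o(1).\]

Fix $G'$ such that the set of $y$ with $G_y$ Ramsey has density at least $\delta/4$. Apply Lemma~\ref{lem:boxes}(ii) to this set, the graph $\Gamma-V(B)$ and the disjoint union of the forests $F_1,\dots,F_r$. W.h.p.\ we find a box. If $G\cup\Gamma$ had a good colouring, no side of the box would be monochromatic. So we could choose $y$ in the box with each $y_{v,i}$ coloured differently from $\tau(v)$. The forbidden graphs are connected, so using this colouring on $G'$ and $\tau$ on $B$ would give a good colouring of $G_y$. Hence $G\cup\Gamma$ is w.h.p.\ Ramsey. Averaging over $G'$ contradicts \eqref{eq:boost}, as before.

\smallskip
\emph{Case 3: $\beta=1$, in general.} A \emph{reduction} of $\cF$ is a system obtained by replacing each graph with one of its components. A colouring that is good for a reduction is good for $\cF$.

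Conversely, take a colouring that is good for $\cF$. For each $j$ and each $F\in\cF_j$, embed the components of $F$ disjointly in colour $j$ for as long as possible, and delete the vertices used. After deleting at most $t=t(\cF)$ vertices in total, the colouring is good for a reduction.

Every family of a reduction contains a tree. So local reductions have Kreuter density less than $1$, and the others have Kreuter density $1$. Choosing components with the most edges gives a global reduction. By Case~2 each global reduction has a sharp threshold; let $\hat p=\Theta(1/n)$ be the pointwise maximum of these. For every $\eps>0$, w.h.p.\ $G(n,(1-\eps)\hat p)$ is not $\cF$-Ramsey.

On the other hand, $G(n,(1+\eps)\hat p)$ is w.h.p.\ Ramsey for every reduction. For local reductions this follows from Theorem~\ref{thm:order}. For bipartite ones it holds because a good colouring is then a proper $2$-colouring, and a graph that is Ramsey for a global reduction is not bipartite.

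By Proposition~\ref{prop:trade}, there is a constant $\theta>0$ such that $G(n,(1+\eps)^2\hat p)$ w.h.p.\ remains Ramsey for every reduction after a $\theta$-random set of vertices is deleted. This set contains any given $t$ vertices with probability $\theta^t$. Therefore
\[\theta^t\,\PP\big(G(n,(1+\eps)^2\hat p)\text{ is not $\cF$-Ramsey}\big)=o(1),\]
and $\hat p$ is a sharp threshold for $\cF$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

Theorem~\ref{thm:semi} is a complete answer at the level of constant factors, and Theorem~\ref{thm:random} is a complete answer for $G(n,p)$. Theorem~\ref{thm:sharp} is not complete: it applies only when $d=1-1/k$ and $\beta_{k+1}<\beta_k$. Proposition~\ref{prop:example} shows that some restriction on the critical systems is needed, but we do not know whether the hypothesis of Theorem~\ref{thm:sharp}(b) gives a sharp threshold at every density. For $d<1-1/k$ one may unbalance the classes or use several disjoint multipartite graphs, and we have no candidate for the extremal graph in general.

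We have also not shown that $\hat p(n)\,n^{1/\beta_k}$ converges. The analogous questions were recently resolved for random $k$-SAT by Carenini~\cite{Ca} and for hypergraph $2$-colourability by Zakharov~\cite{Za}. It would be interesting to know whether their methods extend to all global systems. By the proof of Theorem~\ref{thm:sharp}(b), convergence for global systems would carry over to the perturbed setting.

\begin{thebibliography}{99}

\bibitem{AF} D. Achlioptas and E. Friedgut, A sharp threshold for $k$-colorability, \emph{Random Structures Algorithms} \textbf{14} (1999), 63--70.

\bibitem{AG} M. Aizenman and G. Grimmett, Strict monotonicity for critical points in percolation and ferromagnetic models, \emph{J. Statist. Phys.} \textbf{63} (1991), 817--835.

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} \textbf{194} (2021), 795--815.

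\bibitem{BBCLMS} J. Balogh, N. Bushaw, M. Collares, H. Liu, R. Morris and M. Sharifzadeh, The typical structure of graphs with no large cliques, \emph{Combinatorica} \textbf{37} (2017), 617--632.

\bibitem{BFM} T. Bohman, A. Frieze and R. Martin, How many random edges make a dense graph Hamiltonian?, \emph{Random Structures Algorithms} \textbf{22} (2003), 33--42.

\bibitem{CFH} A. Calbet, V. Falgas-Ravry and J. Hyde, The threshold for the asymmetric vertex-Ramsey property in randomly perturbed graphs, arXiv:2606.30548 (2026).

\bibitem{Ca} G. Carenini, A polynomial scaling window for random $k$-SAT and a proof of the satisfiability conjecture, ECCC TR26-229 (2026).

\bibitem{DMT} S. Das, P. Morris and A. Treglown, Vertex Ramsey properties of randomly perturbed graphs, \emph{Random Structures Algorithms} \textbf{57} (2020), 983--1006.

\bibitem{Er} P. Erd\H os, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} \textbf{2} (1964), 183--190.

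\bibitem{FS} J. Fox and B. Sudakov, Dependent random choice, \emph{Random Structures Algorithms} \textbf{38} (2011), 68--99.

\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park, Thresholds versus fractional expectation-thresholds, \emph{Ann. of Math.} \textbf{194} (2021), 475--495.

\bibitem{Fr99} E. Friedgut, Sharp thresholds of graph properties, and the $k$-SAT problem (with an appendix by J. Bourgain), \emph{J. Amer. Math. Soc.} \textbf{12} (1999), 1017--1054.

\bibitem{Fr05} E. Friedgut, Hunting for sharp thresholds, \emph{Random Structures Algorithms} \textbf{26} (2005), 37--51.

\bibitem{FK} E. Friedgut and M. Krivelevich, Sharp thresholds for certain Ramsey properties of random graphs, \emph{Random Structures Algorithms} \textbf{17} (2000), 1--19.

\bibitem{HHK} R. Hancock, J. Hyde and M. Kupperschmitt, Sharp asymmetric vertex-Ramsey properties of graphs, arXiv:2610.32677 (2026).

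\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{Kr} B. Kreuter, Threshold functions for asymmetric Ramsey properties with respect to vertex colorings, \emph{Random Structures Algorithms} \textbf{9} (1996), 335--348.

\bibitem{KST} M. Krivelevich, B. Sudakov and P. Tetali, On smoothed analysis in dense graphs and formulas, \emph{Random Structures Algorithms} \textbf{29} (2006), 180--193.

\bibitem{LRV} T. \L uczak, A. Ruci\'nski and B. Voigt, Ramsey properties of random graphs, \emph{J. Combin. Theory Ser. B} \textbf{56} (1992), 55--68.

\bibitem{Za} P. Zakharov, Threshold existence for random NAE-$k$-SAT and random hypergraph $2$-colourability, arXiv:2611.01338 (2026).

\end{thebibliography}

\end{document}
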